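# The periods of a virtual knot are bounded by its crossing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Y. Lee asked in 2012 whether a nontrivial virtual knot has only finitely many periods. We show that it does, and that every period is at most the crossing number. This bound is attained for every period $p\ge 3$. Finiteness also holds for all nontrivial virtual links. The first step is an equivariant form of Kuperberg's theorem: every diagram contains a minimal genus diagram of the same link that keeps all of its symmetries.

## 1. Introduction

All links are oriented. A virtual link $L$ has *period* $p\ge2$ if it has a virtual diagram that misses the origin and is invariant under rotation by $2\pi/p$. Its *crossing number* $c(L)$ is the least number of classical crossings in any diagram, symmetric or not.

A nontrivial classical knot has finitely many classical periods (Flapan [F]), and so does a nontrivial classical link (Hillman [Hi]). Edmonds [E] proved the bound $p\le 2g_3+1$ for a nontrivial classical knot of Seifert genus $g_3$. Lee [L] asked for the virtual analogue. His question is restated in the introduction of [BNW].

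> **Question.** Does a nontrivial virtual knot admit only finitely many periods?

The best previous answers that I know of are partial.

- Boden, Nicas and White [BNW] showed that there are finitely many *prime* periods when the almost classical projection of the knot has nontrivial Alexander polynomial. They also bounded periods under a nonvanishing hypothesis on the virtual Alexander polynomial.
- Boden and Nicas [BN] showed that every virtual or welded period of a *classical* knot is a classical period. This answers the question for classical knots.

We answer the question in general, with a sharp bound.

**Theorem A.**

1. If $L$ is a nontrivial virtual knot or a non-classical virtual link, then every period $p$ of $L$ satisfies $p\le c(L)$.
2. For every $p\ge3$ there is a virtual knot with period $p$ and crossing number $p$.
3. Every nontrivial virtual link has finitely many periods.

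The difficulty is that a periodic diagram may lie on a surface of arbitrarily large genus. The next theorem removes this difficulty. Its terms are defined in §2.

**Theorem B.** Every Gauss diagram $D$ has a subdiagram $D^\flat$ that represents the same virtual link, is invariant under every automorphism of $D$, and is irreducible. In particular, a virtual link with period $p$ has a $p$-periodic diagram of minimal genus.

Without the invariance, minimal genus subdiagrams were obtained by Manturov [M] for knots and by Boden and Rushworth [BR] for links. We borrow from them the device of deleting crossings by lifting to a covering surface.

Theorem B also settles the virtual case of the problem on classical links posed at the end of [BN].

**Theorem C.** Every virtual period of a non-split classical link is a classical period. This fails for split links: the split union of two right-handed trefoils has virtual period 4 but not classical period 4.

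**Method.** Our argument has parallels with that of Boden and Nicas [BN]. They let the rotation of a diagram act on the knot group, and use a rigidity theorem to realize the symmetry on a canonical geometric model. They then identify the type of the symmetry by asking whether it lifts to a finite order map of the universal cover.

The group of a nontrivial virtual knot can be $\mathbb Z$, so we use the fundamental group of the supporting surface instead. In §3 the rotation acts on the coverings of this surface, and Kuperberg's theorem supplies the rigidity. In §4 the proof divides according to whether the lifted symmetries have finite or infinite order.

We make no claim about the periods of non-classical welded knots. For classical links with several components we prove finiteness, but not the inequality $p\le c$.

## 2. Preliminaries

A *Gauss diagram* $D$ is a finite union $C$ of oriented circles with finitely many signed arrows, each pointing from an overcrossing to an undercrossing. Virtual links are Gauss diagrams modulo Reidemeister moves, and we write $\sim$ for this equivalence. A *subdiagram* is obtained by deleting arrows. An *automorphism* is an orientation-preserving diffeomorphism of $C$ that permutes the signed arrows.

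Let $\Gamma(D)$ be the graph obtained from $C$ by identifying the two ends of each arrow. A virtual link is *split* if it has a diagram with $\Gamma(D)$ disconnected.

Put $I=[0,1]$. A link in a thickened oriented surface is an embedding $(f,h)\colon C\to\Sigma\times(0,1)$. If $f$ is generic, it determines a Gauss diagram. Isotopic links have equivalent Gauss diagrams, even when $\Sigma$ is disconnected or noncompact.

Conversely, thicken $\Gamma(D)$ to an oriented ribbon surface and cap off its boundary with discs. This gives the closed *Carter surface* $\Sigma(D)$ and a link in $\Sigma(D)\times I$ with Gauss diagram $D$. Each component of $\Sigma(D)$ contains exactly one component of $\Gamma(D)$, and the inclusion is onto on fundamental groups. Automorphisms of $D$, and actions of finite groups on $D$, extend to $\Sigma(D)$ preserving orientation.

Suppose that $\Sigma$ is closed and each of its components carries part of the link. The link is *reducible* if, after an isotopy, its projection misses a simple closed curve that does not bound a disc disjoint from the projection. Otherwise it is *irreducible*. We call $D$ irreducible if its link in $\Sigma(D)\times I$ is irreducible.

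**Kuperberg's theorem [Ku].** Every virtual link has an irreducible representative, unique up to isotopy and orientation-preserving diffeomorphism of the surface.

This representative is reached from any other by destabilizations, so it has minimal total genus. It has genus zero exactly when the link is classical, and its surface is connected exactly when the link is non-split. Classical links that are virtually equivalent are isotopic.

The following lemma is known for knots [BL].

**Lemma 1.** A virtual link has period $p$ if and only if it has a Gauss diagram with an action of $G=\mathbb Z/p$ that is free on $C$.

*Proof.* A periodic diagram misses the origin, so the rotation acts freely on $C$.

Conversely, suppose $G$ acts freely on $C$. Since arrows are directed, $G$ acts freely on $\Gamma(D)$. The covering $\Gamma(D)\to\Gamma(D/G)$ is classified by an element of $H^1(\Gamma(D/G);\mathbb Z/p)$. Draw $D/G$ as a virtual diagram in $\mathbb C\setminus\{0\}$. Using virtual crossings, reroute its edges around the origin so that the winding number mod $p$ is this class. The preimage under $z\mapsto z^p$ is a $p$-periodic diagram with Gauss diagram $D$. ∎

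We also use the following published results.

- **(R1)** (Wiman; see [Ha].) A periodic orientation-preserving diffeomorphism of a closed surface of genus $g\ge2$ has order at most $4g+2$.
- **(R2)** (Kasahara [Ka].) If it also preserves a nonempty family of disjoint, essential, pairwise non-homotopic simple closed curves, its order is at most $2g+2$.
- **(R3)** (Gabai [G, Cor. 6.13].) If $q\colon X\to\bar X$ is a $p$-fold covering of compact oriented 3-manifolds and $\alpha\in H^1(\bar X)$, then the Thurston norms satisfy $x(q^*\alpha)=p\,x(\alpha)$.
- **(R4)** (Waldhausen [W, Lemma 3.4].) An incompressible annulus in $\Sigma\times I$ joining $\Sigma\times0$ to $\Sigma\times1$ is isotopic to a vertical annulus.

## 3. Proof of Theorem B

Let $f\colon C\to\Sigma=\Sigma(D)$ be the projection of $D$. A *lift* $\xi=(q,f')$ consists of a covering $q\colon\Sigma'\to\Sigma$ and a map $f'\colon C\to\Sigma'$ with $qf'=f$. The surface $\Sigma'$ may be disconnected or noncompact.

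Let $D_\xi\subseteq D$ consist of the arrows whose two ends have the same image under $f'$. This is the Gauss diagram of the lifted link in $\Sigma'\times I$.

Let $(f_t,h_t)$ be an isotopy in $\Sigma\times I$ that starts at a link with projection $f$ and Gauss diagram $D$, and ends at a link with Gauss diagram $E$. The homotopy $f_t$ lifts to a homotopy $f'_t$ starting at $f'$, and $f'_1$ determines a subdiagram $E_\xi\subseteq E$. Each $(f'_t,h_t)$ is an embedding, because its projection to $\Sigma\times I$ is one. Therefore
$$D_\xi\sim E_\xi. \tag{1}$$

Call $\xi$ *inert* if $E_\xi=E$ for some such isotopy. The identity lift is inert.

**Lemma 2.** If $\xi$ is inert and $\eta$ is any lift, then $D_\xi\cap D_\eta\sim D_\eta$.

*Proof.* The fibre product of the two coverings over $\Sigma$ gives a lift $\xi\times\eta$. Two points of a fibre product agree exactly when both coordinates agree, so $D_{\xi\times\eta}=D_\xi\cap D_\eta$.

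Take an isotopy with $E_\xi=E$. Its lift to the fibre product is the pair of its two lifts. Hence $E_{\xi\times\eta}=E_\xi\cap E_\eta=E_\eta$. Applying (1) twice gives
$$D_{\xi\times\eta}\sim E_{\xi\times\eta}=E_\eta\sim D_\eta. \qquad ∎$$

**Lemma 3.** If $D$ is reducible, there is an inert lift $\xi$ with $D_\xi\ne D$.

*Proof.* Choose an isotopy and a simple closed curve $a$ that misses $f_1(C)$ and does not bound a disc disjoint from $f_1(C)$. Let $Y_1,Y_2,\dots$ be the components of $\Sigma\setminus a$. For each $j$, take the component of $\Sigma$ containing $Y_j$, and let $\Sigma'_j$ be its connected covering corresponding to the image of $\pi_1(Y_j)$.

The inclusion of $Y_j$ lifts to $\Sigma'_j$. This lifts $f_1$ to $\Sigma'=\bigsqcup\Sigma'_j$ in such a way that every crossing survives. Running the homotopy backwards gives an inert lift $\xi=(q,f')$ of $f$.

Suppose $D_\xi=D$. Then $f'$ descends to a lift of the graph $\Gamma(D)$. Let $\Sigma_0$ be the component of $\Sigma$ containing $a$. The graph $\Gamma(D)\cap\Sigma_0$ is connected, so it lifts into a single $\Sigma'_j$. Hence $f_1(C)\cap\Sigma_0\subset Y_j$. This graph also carries $\pi_1(\Sigma_0)$, so $\pi_1(Y_j)\to\pi_1(\Sigma_0)$ is onto.

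Surjectivity on first homology forces $a$ to separate $\Sigma_0$, and forces the side other than $Y_j$ to have genus zero. That side is a disc disjoint from $f_1(C)$, a contradiction. ∎

*Proof of Theorem B.* Define
$$R(D)=\bigcap_{\xi\text{ inert}}D_\xi .$$
Since $D$ has finitely many arrows, $R(D)=D_{\xi_1\times\dots\times\xi_s}$ for finitely many inert lifts $\xi_i$. Lemma 2 removes the factors one at a time, so $R(D)\sim D$.

Let $\sigma$ be an automorphism of $D$, with extension $\hat\sigma$ to $\Sigma$. It carries a lift $\xi=(q,f')$ to the lift $(\hat\sigma q,f'\sigma^{-1})$, whose subdiagram is $\sigma(D_\xi)$. It also transports isotopies, so it permutes the inert lifts. Thus $R(D)$ is invariant under $\sigma$.

The sequence $D\supseteq R(D)\supseteq R^2(D)\supseteq\cdots$ stabilizes at a subdiagram $D^\flat$. By induction, $D^\flat\sim D$ and $D^\flat$ is invariant under every automorphism of $D$. Since $R(D^\flat)=D^\flat$, Lemma 3 shows that $D^\flat$ is irreducible. The last assertion follows from Lemma 1. ∎

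In particular, a diagram of $L$ with $c(L)$ arrows is irreducible (compare [M, BR]).

## 4. The bound in positive genus

**Proposition 4.** If a non-split, non-classical virtual link $L$ has period $p$, then $p\le c=c(L)$.

### 4.1. Set-up

By Theorem B, $L$ has an irreducible diagram with a free action of $G=\mathbb Z/p$. Its Carter surface $\Sigma$ is connected, of genus $g\ge1$. The group $G$ acts faithfully on $\Sigma$, and the projection $f\colon C\to\Sigma$ is equivariant. After averaging the height function, $G$ preserves the link in $\Sigma\times I$.

A diagram with $c$ crossings is also irreducible. By Kuperberg's theorem, the symmetric link is therefore isotopic in $\Sigma\times I$ to a link whose projection
$$m\colon C\to\Sigma$$
has $c$ crossings and has only discs as complementary regions. The projection $m$ need not be symmetric.

Give $\Sigma$ a $G$-invariant flat or hyperbolic metric. Let $U$ be its universal cover and $\pi$ the deck group. Let $\Pi$ be the group of all lifts to $U$ of elements of $G$, so that $\Pi/\pi=G$.

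Let $\widetilde C=C\times_\Sigma U$ be the pullback of $U$ along $f$, and call its components *strands*. The group $\Pi$ acts freely and properly on $\widetilde C$, with quotient $C/G$. The map $f$ lifts to a $\Pi$-equivariant map $\tilde f\colon\widetilde C\to U$. Lifting the isotopy gives a $\pi$-equivariant lift $\tilde m$ of $m$, at bounded distance from $\tilde f$. The image of $\tilde m$ is connected, because $m(C)$ is connected and carries $\pi_1(\Sigma)$.

The stabilizer $\Pi_S$ of a strand $S$ is the deck group of $S$ over a circle of $C/G$, so it is cyclic. Its image in $G$ is the stabilizer of the component of $C$ below $S$. There are two kinds of strand.

- Over a null-homotopic component, $S$ is a circle. Then $\Pi_S$ is a finite group of rotations about a point of $U$, and $\Pi_S\cap\pi=1$.
- Over an essential component, $S$ is a line. A generator of $\Pi_S$ has a power in $\pi\setminus\{1\}$, so it is a translation or a hyperbolic isometry. It preserves a geodesic $\ell_S$, which we call the *axis* of $S$ and orient in the direction of $S$. The curve $\tilde m(S)$ stays within bounded distance of $\ell_S$.

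We arrange that $\ell_{\varphi S}=\varphi\ell_S$ for all $\varphi\in\Pi$. This is automatic in the hyperbolic case. In the flat case, choose one axis in each orbit of strands and transport it by $\Pi$.

### 4.2. Two axes cross

Let $P$ be the set of ordered pairs $(S,T)$ such that $\ell_S$ crosses $\ell_T$ transversely and positively. Suppose $P\neq\emptyset$.

An element of $\Pi$ fixing $(S,T)\in P$ lies in $\Pi_S$ and fixes the point $\ell_S\cap\ell_T$, so it is trivial. Thus $G$ acts freely on $P/\pi$, and $|P/\pi|\ge p$.

Order the two branches at each crossing of $m$ so that they intersect positively. The crossing then determines a $\pi$-orbit of ordered pairs of strands. Every element of $P/\pi$ arises in this way, because $\tilde m(S)$ and $\tilde m(T)$ have algebraic intersection number $1$ when $(S,T)\in P$. Hence $c\ge|P/\pi|\ge p$.

**From now on, assume that no two axes cross.**

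### 4.3. A lower bound for the crossing number

In this subsection assume that $g\ge2$ or that all strands are circles. Let $n$ be the number of null-homotopic components of the link.

Partition the strands into *blocks*. Each circle is a block by itself, and two lines are in the same block when they have the same unoriented axis.

Two distinct axes of elements of a cocompact Fuchsian group have no common endpoint. Here they also do not cross. Consequently, the images under $\tilde m$ of two strands in different blocks meet in a finite, even number of points.

Let $\Theta$ be the graph whose vertices are the blocks, with one edge between two distinct blocks whose images under $\tilde m$ meet. It is connected.

If $h\in\pi$ preserves an edge, then $h^2$ preserves a nonempty compact set or two distinct geodesics. So $h^2=1$, and hence $h=1$. Thus $\pi$ acts freely on edges, without inversions. Let $e$ be the number of orbits of edges. Each orbit accounts for a positive even number of crossings of $m$, and different orbits account for different crossings. So $c\ge2e$.

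There are $n$ orbits of vertices with trivial stabilizer and, say, $r$ orbits with infinite cyclic stabilizer. Lifting a maximal tree of $\Theta/\pi$ shows that $\pi$ is generated by one vertex stabilizer from each orbit and $e-(n+r)+1$ further elements. Hence $2g\le e-n+1$, and
$$c\ \ge\ 2e\ \ge\ 4g+2n-2. \tag{2}$$

### 4.4. Genus at least two, with an essential component

The axes project to a nonempty $G$-invariant family of disjoint simple closed geodesics. By (R2) and (2),
$$p\le 2g+2\le 4g-2\le c .$$

### 4.5. All components null-homotopic

Suppose first that $g=1$ and $G$ acts by translations. Then $\Pi$ is torsion-free, so every $\Pi_S$ is trivial and $G$ permutes the components freely. Thus $n\ge p$, and (2) gives $c>p$.

Otherwise $p\le4g+2$. For $g\ge2$ this is (R1). For $g=1$, an orientation-preserving isometry of a flat torus that is not a translation has order $2$, $3$, $4$ or $6$.

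Suppose for a contradiction that $p>c$. Then $c\le4g+1$, and (2) forces
$$n=1,\qquad e=2g,\qquad p>4g .$$
It also follows that adjacent strands cross exactly twice under $\tilde m$, and that each strand crosses itself at most once. We will find a Reidemeister II move that simplifies $m$.

Fix a strand $S$. The group $\pi$ acts simply transitively on strands, so $\Theta$ is the Cayley graph of $\pi$ for some generators $h_1,\dots,h_{2g}$. These form a basis of $H_1(\Sigma;\mathbb Z/2)$. Some homomorphism $\pi\to\mathbb Z/2$ therefore sends all of them to $1$, and $\Theta$ is bipartite. So the $4g$ neighbours $h_i^{\pm1}S$ of $S$ have pairwise disjoint images under $\tilde m$.

*Step 1: linking numbers vanish.* The strands give knots in $U\times(0,1)\cong\mathbb R^3$. Their pairwise linking numbers are unchanged by the lifted isotopy, and so are $\Pi$-invariant.

The group $\Pi_S$ consists of $p$ rotations about a point $o$. If a nontrivial one also fixes the strand $hS$, it lies in $h\Pi_Sh^{-1}$ and so fixes $ho$. Then $ho=o$ and $h=1$. Thus $\Pi_S$ acts freely on the strands other than $S$.

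The number of strands $T$ with $\operatorname{lk}(S,T)\ne0$ is therefore a multiple of $p$. It is at most $4g<p$, so it is zero. The two crossings of $S$ with a neighbour thus have opposite crossing signs. They also have opposite planar intersection signs, so the same strand is on top at both.

*Step 2: finding the move.* For a strand $T$, let $\Delta_T$ be the union of $\tilde m(T)$ and its bounded complementary regions. This set is compact and connected.

For $T\ne T'$ we cannot have $\tilde m(T)\subset\Delta_{T'}$. That would give $\Delta_T\subset\Delta_{T'}$, whereas no nontrivial deck transformation maps a nonempty compact set into itself. So if $\tilde m(T)$ and $\tilde m(T')$ are disjoint, each lies in the unbounded region of the other, and $\Delta_T\cap\Delta_{T'}=\emptyset$. In particular, the sets $\Delta_T$ for the neighbours $T$ of $S$ are pairwise disjoint.

The two crossings with a neighbour $T$ cut the circle $S$ into two open arcs. The winding numbers of $\tilde m(T)$ about their images differ by one. So one of the arcs, call it $a_T$, maps into $\Delta_T$. By disjointness, $a_T$ contains no crossing with another strand.

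The self-crossing of $S$, if there is one, lies in at most one of the sets $\Delta_T$. Since $2g\ge2$, there is a generator $h=h_i$ such that neither $a_{hS}$ nor $a_{h^{-1}S}$ contains any crossing.

The arcs $a_{hS}\subset S$ and $h(a_{h^{-1}S})\subset hS$ both join the two crossings of $S$ with $hS$. In the Gauss diagram of $m$, the two corresponding arrows therefore have adjacent tails, adjacent heads and opposite signs. A Reidemeister II move deletes them. This contradicts $c=c(L)$.

### 4.6. Genus one, with an essential component

All axes are parallel, and $\Pi$ preserves their unoriented direction. So a generator of $G$ has linear part $\pm1$.

If the linear part is $-1$, then $p=2$. A connected Gauss diagram with at most one arrow either is planar or consists of two circles crossing once. In the second case the axes would cross. Hence $c\ge2=p$.

Now suppose that $G$ acts by translations. Then $\Pi\cong\mathbb Z^2$ is the fundamental group of the torus $\bar\Sigma=\Sigma/G$. Let $\alpha\colon\Pi\to\mathbb Z$ be a surjection whose kernel consists of the translations parallel to the axes. Write
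$$\alpha|_\pi=k\beta,\qquad k\ge1,\quad \beta\in H^1(\Sigma;\mathbb Z)\text{ primitive}.$$

Let $X\subset\Sigma\times I$ be the exterior of the symmetric link, and let $\bar X=X/G\subset\bar\Sigma\times I$. Restrict $\beta$ to $X$ and $\alpha$ to $\bar X$. By (R3),
$$x(k\beta)=p\,x(\alpha).$$
It therefore suffices to prove that $x(k\beta)\le 2c$ and $x(\alpha)\ge2$.

*The upper bound.* Let $S$ be a strand over an essential component. Since $\pi\Pi_S\subset\alpha^{-1}(k\mathbb Z)$, the $G$-orbit of that component has $[\Pi:\pi\Pi_S]\ge k$ elements.

Let $\delta$ generate $\ker\beta$. For this step only, orient every essential component as a positive multiple of $\delta$. Then $m$ represents $N\delta$ with $N\ge k$.

Push $m$ slightly to its left. The resulting curves meet $m$ in $2c$ points. Smoothing their own crossings compatibly with the orientation gives an embedded multicurve $B$ of class $N\delta$, which still meets $m$ in $2c$ points.

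Use the isotopy to identify $X$ with the exterior of the link projecting to $m$. The surface $(B\times I)\cap X$ is dual to $\pm N\beta$, and it is a union of annuli with $2c$ holes in total. Hence
$$x(k\beta)\le x(N\beta)\le2c .$$

*The lower bound.* Let $F\subset\bar X$ be a norm-minimizing surface dual to $\alpha$. On each boundary torus, cap off inessential curves of $\partial F$ with discs, and join adjacent oppositely oriented essential curves with annuli. These operations preserve the homology class and do not increase the Thurston complexity $\chi_-$. Afterwards, the number of curves on each boundary torus is the divisibility of $\alpha$ on that torus.

The class $\alpha$ vanishes on the tori around the link. It is primitive on $\bar\Sigma\times0$ and on $\bar\Sigma\times1$. So $F$ has exactly two boundary curves, one at each end. They lie on the same component $F_0$, since neither is null-homologous in $\bar\Sigma\times I$.

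If $F_0$ were an annulus, a component of its preimage would be an incompressible annulus in $\Sigma\times I$ that joins the two ends and misses the link. By (R4), the link would be reducible. So $F_0$ has positive genus, and $x(\alpha)\ge-\chi(F_0)\ge2$.

Sections 4.2, 4.4, 4.5 and 4.6 cover all cases, so Proposition 4 is proved. ∎

## 5. Proofs of Theorems A and C

**Theorem C, non-split links.** Let $L$ be a non-split classical link with virtual period $p$. By Theorem B it has a Gauss diagram $D$ with a free $\mathbb Z/p$-action and with $\Sigma(D)=S^2$.

A faithful orientation-preserving action of $\mathbb Z/p$ on $S^2$ is conjugate to an action by rotations. The two fixed points miss $\Gamma(D)$, on which the action is free. Removing one of them gives a classical $p$-periodic diagram in the plane. It is virtually equivalent to $L$, and hence represents $L$ as a classical link.

**Reduction to non-split links.** Let $L$ be any virtual link with period $p$, and take an irreducible diagram $D$ with a free $\mathbb Z/p$-action. The components of $\Gamma(D)$ give irreducible diagrams $D_j$ of non-split sublinks $L_j$.

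Let $d_j$ be the order of the stabilizer of $D_j$. Then $d_j=1$ or $d_j$ is a period of $L_j$. The orbit of $D_j$ gives $p/d_j$ disjoint sublinks equivalent to $L_j$. Every diagram of $L$ restricts to a diagram of each of them, so
$$c(L)\ \ge\ \frac p{d_j}\,c(L_j). \tag{3}$$

**Theorem A(1).** If $L$ is non-classical, then so is some $L_j$. We have $d_j\le c(L_j)$, by Proposition 4 if $d_j\ge2$ and trivially if $d_j=1$. Then (3) gives $p\le c(L)$.

If $L$ is a nontrivial classical knot, then $p$ is a classical period, so $p\le2g_3+1$ by [E]. A diagram with $c(L)$ crossings is irreducible, hence planar, and it has at least two Seifert circles. Seifert's algorithm gives $2g_3+1\le c(L)$.

**Theorem A(2).** Mark the points of $\mathbb Z/2p$ in order on a circle. For each $j\in\mathbb Z/p$, draw a positive arrow from $2j$ to $2j+3$. By Lemma 1 the resulting knot $K_p$ has period $p$, and clearly $c(K_p)\le p$.

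Let $y_j\in\mathbb C$ be the colour of the arc from $2j-1$ to $2j+1$. The colouring conditions for the Alexander quandle with parameter $t\ne0$ are
$$y_{j+1}=t\,y_j+(1-t)\,y_{j-1}.$$
Put $\zeta=e^{2\pi i/p}$ and $t=1+\zeta$, which is nonzero because $p\ge3$. Then $y_j=\zeta^j$ is a nonconstant colouring. So $K_p$ is nontrivial, and part (1) gives $c(K_p)=p$.

**Theorem A(3).** By part (1), we may assume that $L$ is classical. Some $L_j$ is nontrivial, and $d_j$ is either $1$ or a classical period of $L_j$. The link $L$ has finitely many sublinks, and each nontrivial one has finitely many classical periods [Hi]. So $d_j$ is bounded in terms of $L$. Also $p/d_j$ is at most the number of components of $L$. Hence $p$ is bounded.

**Theorem C, the split example.** The right-handed trefoil has a Gauss diagram $D$ with a free $\mathbb Z/2$-action. The induced diagram $\mathbb Z/4\times_{\mathbb Z/2}D$ consists of two copies of $D$ and has a free $\mathbb Z/4$-action. By Lemma 1, the split union $L$ of two such trefoils has virtual period 4.

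Suppose $L$ had classical period 4. The trefoil does not have period 4, by Theorem A(1), so the rotation exchanges the two components. Orient $L$ invariantly. The quotient is then a knot whose linking number $\lambda$ with the axis satisfies $\gcd(\lambda,4)=2$.

In the complement of the axis, homotope the quotient knot to the closure of the braid $\sigma_1\cdots\sigma_{|\lambda|-1}$, suitably oriented. Each crossing change lifts to four crossing changes of the same sign. Either all four are self-crossings, or all four involve both components. So the linking number of the two lifted components is constant mod 4.

At the end the lift is the torus link $T(|\lambda|,4)$, with linking number $\pm\lambda\equiv2\pmod4$. But $L$ is split, so its linking number is $0$. This contradiction completes the proof. ∎
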